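\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\ch}{\mathop{\rm char}\nolimits}
\newcommand{\trd}{\mathop{\rm tr.deg}\nolimits}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\kxr}{k({\bf x})}
\newcommand{\kxz}{k[{\bf x},z]}
\newcommand{\kxzr}{k({\bf x},z)}
\newcommand{\kxy}{k[{\bf x},y^{\pm 1}]}
\newcommand{\A}{{\mathcal A}}
\newcommand{\nd}{\noindent}

\begin{document}

\title{A short proof of Kuroda's theorem\\ on field modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero, and let $M$ be a proper
subfield of $k(x_1,\ldots,x_n)$ which is generated over $k$ by
polynomials and has transcendence degree at least two. Kuroda proved
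that some automorphism of $k(x_1,\ldots,x_n,z)$ carries $M(z)$ to a
counterexample to Hilbert's fourteenth problem which is again generated
by polynomials. We give a short, elementary proof. Instead of
modifying $M$ until it has a suitable form, we make an affine change of
coordinates and invert $z-p$ for a polynomial $p\notin M$. The longest
step of the original argument is then replaced by the remark that no
positive power of $z-p$ lies in $M[z]$.
\end{abstract}

\section{Introduction and main results}

Throughout, $k$ is a field, $\kx=k[x_1,\ldots,x_n]$ is a polynomial
ring, and $z$ is one more variable. We write $Q(B)$ for the fraction
field of a domain $B$, and put $\kxr:=Q(\kx)$ and $\kxzr:=Q(\kxz)$.
This note concerns counterexamples to the following problem.

\begin{prob}[Hilbert's fourteenth problem]\label{prob:H14}
Given a field $L$ between $k$ and $\kxr$, must $L\cap\kx$ be a finitely
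generated $k$-algebra?
\end{prob}

Zariski~\cite{Zariski} showed that the answer is yes when
$\trd_kL\le2$, and Nagata~\cite{Nagata} that it is no in general.
Developing a later construction of Roberts~\cite{Roberts}, Kuroda found
counterexamples with $n=3$ in \cite{dim3}, and with $n=3$ and any
prescribed $[\kxr:L]\ge3$ in \cite{algext}. He then proved a general
theorem, which also yields counterexamples with $n=3$ and $[\kxr:L]=2$,
and counterexamples that are not rational over $k$.

As in \cite{FM}, call a field $M$ between $k$ and $\kxr$ {\it minimal}
if $M=Q(R)$, where $R:=M\cap\kx$. It is equivalent to ask that $M$ be
algebraic over $Q(R)$. Indeed, in that case each element of $M$ has a
multiple by a nonzero element of $R$ which is integral over $R$, and so
lies in $M\cap\kx$.

\begin{thm}[{Kuroda \cite[Theorem 1.3]{FM}}]\label{thm:main}
Suppose that $\ch k=0$, and let $M\ne\kxr$ be minimal with
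$\trd_kM\ge2$. Then, for some $\sigma\in\Aut_k\kxzr$, the $k$-algebra
$\sigma(M(z))\cap\kxz$ has fraction field $\sigma(M(z))$ and is not
finitely generated.
\end{thm}

Our aim is a simpler proof of this theorem. Simplified treatments exist
for some individual counterexamples (cf.\ \cite{Essen}, \cite{Sharma}),
but the only proof of Theorem~\ref{thm:main} known to us is the one in
\cite{FM}. There, $M$ is first modified birationally so that
$M\cap\kx[1/x_1]=R$ and the restriction of $R$ to a line is not normal.
This takes two applications of a lemma on removing a general hyperplane
\cite[Lemma~3.1]{FM}. The proof of that lemma separates the cases
$\trd_kM<n$ and $\trd_kM=n$, and uses a Galois closure, a discriminant,
norms and height one primes.

We dispense with both the modification and the lemma. We remove a
hypersurface $z=p$ with $p\notin M$, for which the analogous statement
is immediate (Lemma~\ref{lem:denom}). We also replace the line by a
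fixed cuspidal cubic, so that the singularity is present from the
start. Beyond basic algebra, the proof uses only the Jacobian
criterion, L\"uroth's theorem and the binomial series.

From now on, $\ch k=0$ and $n\ge2$. Let $s$ be a variable, and set
$$
\bar a:=a(s^2,s^3,0,\ldots,0)\in k[s]\qquad\text{for }a\in\kx.
$$
The polynomials $\bar a$ are exactly those with no linear term in $s$.
We consider triples $(f,g,p)$ such that

\smallskip

\nd$(\dag)$\quad $f,g\in R$, \ $p\in\kx\setminus M$, \
$\bar g\notin k$ \ and \ $\bar f/\bar g=s+\bar p$.

\smallskip

\nd For such a triple, $k[s]$ is integral over $k[\bar g]$. Choose a
monic $\Phi\in k[g][T]$, of degree $d$ say, whose image in
$k[\bar g][T]$ has $s+\bar p$ as a root. Then
$$
\pi:=g^d\,\Phi(f/g)\in k[f,g]\quad\text{satisfies}\quad\bar\pi=0.
$$
Take an integer $N$ such that

\smallskip

\nd$(\ddag)$\quad $\pi$, $g$ and $gp-f$ have total degree at most
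$N/3$.

\smallskip

\nd Set $y:=z-p$, and define
$$
u_1:=\frac{x_1}{y}-y,\quad
u_2:=y^N\biggl(x_2-\sum_{j=0}^{N+3}\binom{3/2}{j}u_1^jy^{3-j}\biggr),
\quad u_i:=y^Nx_i\ \ (i\ge3).
$$
This is a triangular change of variables over $k[y^{\pm1}]$, so
\begin{equation}\label{eq:triangular}
k[u_1,\ldots,u_n,y^{\pm1}]=\kxy.
\end{equation}
Hence $P:=k[u_1,\ldots,u_n,1/y]$ is a polynomial ring in $n+1$
variables with fraction field $\kxzr$.

\begin{thm}\label{thm:key}
If $M$ is minimal and $(\dag)$ and $(\ddag)$ hold, then
$\A:=M(z)\cap P$ has fraction field $M(z)$ and is not finitely
generated over $k$.
\end{thm}

\begin{thm}\label{thm:affine}
For $M$ as in Theorem~$\ref{thm:main}$, a triple satisfying $(\dag)$
exists after an affine change of the coordinates $x_1,\ldots,x_n$.
\end{thm}

These two results give Theorem~\ref{thm:main}. An affine change of
coordinates does not alter the ring $\kxz$, and the automorphism
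$\sigma$ with $\sigma(u_i)=x_i$ and $\sigma(1/y)=z$ maps $\A$ onto
$\sigma(M(z))\cap\kxz$. Section~\ref{sect:key} proves
Theorem~\ref{thm:key}, Section~\ref{sect:affine} proves
Theorem~\ref{thm:affine}, and Section~\ref{sect:ex} adds an example and
two comments.

Although no result of \cite{FM} is assumed, we keep its mechanism for
non-finite generation. The use of $f/g$ and $\pi$, the statements (I)
and (II) below, and the decomposition (\ref{eq:decomp}) are adapted from
\cite[\S2]{FM}; the deduction from (I) and (II) goes back to
Roberts~\cite{Roberts}. The cusp plays a similar role in the examples of
Gupta, van der Kallen and Mondal in \cite[\S1]{Mondal}, which derive
from work of Bhatwadekar and Daigle~\cite{BD}. Descriptions of
non-finitely generated rings by growth at infinity, as in (\ref{eq:A}),
appear in \cite{Krug} and \cite{Mondal}.

\section{Counterexamples}\label{sect:key}

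To prove Theorem~\ref{thm:key}, we first describe $\A$ by a degree
function. Identify $s$ with a square root of $x_1$, and define
$w_1,\ldots,w_n\in\kxzr(s)$ by
\begin{equation}\label{eq:w}
x_1=s^2,\quad x_2=s^3+s^{-N}w_2,\quad x_i=s^{-N}w_i\ \ (i\ge3),
\quad y=s+w_1.
\end{equation}
The $n+1$ elements $w_1,\ldots,w_n,s$ generate $\kxzr(s)$, so they are
algebraically independent over $k$. We embed this field in the Laurent
series field $k(w_1,\ldots,w_n)((1/s))$, and let $\deg$ denote the
degree in $s$, with $\deg0=-\infty$. We write $F\equiv G$ if
$\deg(F-G)<0$. Among elements of degree at most zero, this relation
respects sums and products. Note that $\deg y=1$ and
$y/s\equiv s/y\equiv1$.

\begin{lem}\label{lem:degree}
We have $P=\{F\in\kxy\mid\deg F\le0\}$.
\end{lem}

\begin{proof}
By (\ref{eq:w}), $u_1=-(1+s/y)w_1\equiv-2w_1$, and
$u_i=(y/s)^Nw_i\equiv w_i$ for $i\ge3$. Since $(s/y)^2=1+u_1/y$ and
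$s/y\equiv1$, the binomial series gives
$$
s^3=y^3\Bigl(1+\frac{u_1}{y}\Bigr)^{3/2}
=\sum_{j\ge0}\binom{3/2}{j}u_1^jy^{3-j}.
$$
The terms with $j>N+3$ have degree less than $-N$. Thus
$u_2\equiv y^N(x_2-s^3)\equiv w_2$. It follows that
$a(u_1,\ldots,u_n)\equiv a(-2w_1,w_2,\ldots,w_n)$ has degree zero for
every nonzero polynomial $a$ over $k$. By (\ref{eq:triangular}), a
nonzero $F\in\kxy$ is a finite sum $\sum_ja_j(u_1,\ldots,u_n)y^j$, and
$\deg F$ is then the largest $j$ with $a_j\ne0$.
\end{proof}

\begin{lem}\label{lem:denom}
We have $M(z)\cap\kxy=R[z]$.
\end{lem}

\begin{proof}
Let $F$ belong to the left side. Write $F=a/b$ with $a,b\in M[z]$
coprime and $b$ monic. As $a$ and $b$ stay coprime in $\kxr[z]$, we have
$b=(z-p)^j$ for some $j\ge0$. If $j\ge1$, the coefficient $-jp$ of
$z^{j-1}$ lies in $M$, contrary to $(\dag)$. So $F\in M[z]$. In
particular, $F$ involves no negative power of $y$, and lies in
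$k[{\bf x},y]=\kxz$. Hence $F\in R[z]$. The other inclusion is clear.
\end{proof}

The two lemmas show that
\begin{equation}\label{eq:A}
\A=\{F\in R[z]\mid\deg F\le0\}.
\end{equation}
Next, set $\zeta:=z-f/g$. We claim that
\begin{equation}\label{eq:est}
\deg g>0,\qquad\deg\pi<0,\qquad\deg\zeta=0,\qquad\pi\ne0.
\end{equation}
If $a\in\kx$ has total degree $m\le N/3$, then substituting
(\ref{eq:w}) gives $\deg(a-\bar a)\le3(m-1)-N\le-3$. By $(\ddag)$, this
applies to $g$, $\pi$ and $gp-f$. The two inequalities follow, since
$\bar g\notin k$ and $\bar\pi=0$. Moreover,
$$
g\cdot(\zeta-w_1)=sg+(gp-f)\equiv s\bar g+\bar g\bar p-\bar f=0,
$$
so $\zeta\equiv w_1$. Finally, if $\pi=0$, then $f/g$ is integral over
$\kx$, and so equals some $a\in\kx$. This is impossible, because
$\bar a=s+\bar p$ would have a linear term. Thus (\ref{eq:est}) holds.

By (\ref{eq:A}) and (\ref{eq:est}), $\pi$ is a nonzero element of $\A$,
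and each $F\in R[z]$ satisfies $\pi^jF\in\A$ for large $j$. Therefore
$Q(\A)=Q(R[z])=M(z)$.

The failure of finite generation comes from the following two
statements.

\medskip

\nd(I) Every $F\in\A$ satisfies $F(0,\ldots,0,z)\in k$.

\smallskip

\nd(II) There is $e\ge0$ such that, for all $l\ge1$, some element of
$\A$ has leading term $\pi^ez^l$ as a polynomial in $z$.

\medskip

\nd Indeed, suppose that $\A$ has finitely many generators, of degree at
most $D$ in $z$. By (I), we may subtract constants so that they lie in
the ideal $(x_1,\ldots,x_n)$ of $\kxz$. Every monomial
$x_1^{i_1}\cdots x_n^{i_n}z^l$ of a generator then satisfies
$l\le D(i_1+\cdots+i_n)$. This inequality is preserved under products,
so it holds for every monomial of every element of $\A$. For large $l$,
this contradicts (II).

\begin{proof}[Proof of {\rm(I)}]
Write $F=G(x_1,\ldots,x_n,y)$, where $G$ is a polynomial over $k$. By
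(\ref{eq:w}) and (\ref{eq:A}), $F$ lies in $k[w_1,\ldots,w_n,1/s]$.
Setting $w_2=\cdots=w_n=0$, we get
$$
G(s^2,s^3,0,\ldots,0,s+w_1)\in k[w_1,1/s]\cap k[w_1,s]=k[w_1].
$$
Thus $G(s^2,s^3,0,\ldots,0,y)=H(y-s)$ in $k[s,y]$ for some $H\in k[T]$.
Comparing the coefficients of $s$ gives $H'(y)=0$, so $H\in k$. Setting
$s=0$ gives $G(0,\ldots,0,y)=H$, and hence $F(0,\ldots,0,z)=H$.
\end{proof}

\begin{proof}[Proof of {\rm(II)}]
Let $B:=k[f,g,1/g]$ and $e:=\max\{\deg f^i\mid0\le i<d\}\ge0$. By the
definition of $\pi$, the element $f$ satisfies a monic equation of
degree $d$ over $k[g,\pi]$. Hence $B$ is spanned over $k$ by the
products $f^i\pi^jg^\nu$ with $0\le i<d$, $j\ge0$ and $\nu\in{\bf Z}$.
Such a product lies in $R$ if $\nu\ge0$. If $\nu<0$, it has degree at
most $e$ by (\ref{eq:est}). Therefore
\begin{equation}\label{eq:decomp}
B\subset R+B_e,\quad\text{where}\quad B_e:=\{b\in B\mid\deg b\le e\}.
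\end{equation}
Now consider
$$
F=\zeta^l+b_{l-1}\zeta^{l-1}+\cdots+b_0\in B[z]
\quad\text{with}\quad b_0,\ldots,b_{l-1}\in B_e.
$$
For $i<l$, the coefficient of $z^i$ in $F$ is $b_i$ plus an element of
$B$ which depends only on the $b_j$ with $j>i$. By (\ref{eq:decomp}), we
can choose $b_{l-1},\ldots,b_0$ in turn so that all these coefficients
lie in $R$. Then $F\in R[z]$ has leading term $z^l$, and $\deg F\le e$
because $\deg\zeta=0$. Since $\deg\pi\le-1$, we get $\pi^eF\in\A$ from
(\ref{eq:A}).
\end{proof}

Theorem~\ref{thm:key} is now proved.

\section{Field modification}\label{sect:affine}

The only modification of $M$ that we need is an affine one.

\begin{proof}[Proof of Theorem~$\ref{thm:affine}$]
Since $Q(R)=M$ and $\trd_kM\ge2$, there are $a,b\in R$ which are
algebraically independent over $k$. As $\ch k=0$, their Jacobian matrix
has rank two, and hence has rank two at some point of $k^n$. Move this
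point to the origin, subtract constants from $a$ and $b$, and take their
linear parts as $x_1$ and $x_2$. Then $a-x_1$ and $b-x_2$ lie in
$(x_1,\ldots,x_n)^2$, so
$$
\bar a\in s^2+s^4k[s]\quad\text{and}\quad\bar b\in s^3+s^4k[s].
$$

L\"uroth's theorem says that every field between $k$ and $k(s)$ has a
single generator over $k$. Write $k(\bar a,\bar b)=k(h)$. We may take
$h$ to be a polynomial. Indeed, replacing $h$ by $1/(h-h(\infty))$ if
necessary, assume that $h(\infty)=\infty$. Writing $\bar a=\psi(h)$ with
$\psi\in k(T)$, we get $\psi(\infty)=\infty$. So every pole of $h$ is a
pole of $\bar a$, and $h\in k[s]$.

Subtract a constant so that $h(0)=0$. The order of $h$ at $s=0$ divides
that of every nonzero element of $k(h)$, and $\bar b/\bar a$ has order
one. After scaling, we thus have $h\in s+s^2k[s]$, that is,
$h=s+\bar p$ for some $p\in\kx$. Also, $h=\bar f/\bar g$ for some
$f,g\in k[a,b]\subset R$ with $\bar g\ne0$. Multiplying $f$ and $g$ by
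$a$, we obtain $\bar g\notin k$.

If $p\notin M$, we are done. Otherwise, let $c:=x_2^2-x_1^3$. Since
$M\ne\kxr$, one of $c,x_1c,\ldots,x_nc$ lies outside $M$. Adding it to
$p$ moves $p$ out of $M$, and leaves $\bar p$ unchanged because
$\bar c=0$.
\end{proof}

\section{Examples and remarks}\label{sect:ex}

\nd{\bf 4.1.}
Let $n=2$ and $M=k(x_1^2,x_2)$. The triple
$(f,g,p)=(x_1^2,x_2,x_2^2-x_1^3)$ satisfies $(\dag)$. With $\Phi=T^3-g$
we have $\pi=x_1^6-x_2^4$, and $N=18$ satisfies $(\ddag)$. The
automorphism $\sigma$ sends $x_1$, $x_2$ and $z$ to
$$
X_1:=z^{-2}+x_1z^{-1},\quad
X_2:=x_2z^{18}+\sum_{j=0}^{21}\binom{3/2}{j}x_1^jz^{j-3},\quad
z^{-1}+X_2^2-X_1^3.
$$
Hence $L=k(X_1^2,X_2,z^{-1}-X_1^3)$ is a minimal counterexample to
Problem~\ref{prob:H14} with $[k(x_1,x_2,z):L]=2$. A quadratic example
with shorter generators is given in \cite[\S4.1]{FM}.

\smallskip

\nd{\bf 4.2.}
In Section~\ref{sect:key}, the condition $p\notin M$ is used only in
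Lemma~\ref{lem:denom}. Without it, the argument still shows that
$R[z]\cap P$ is not finitely generated. Taking $M=\kxr$,
$(f,g,p)=(x_2,x_1,0)$, $\Phi=T^2-g$ and $N=9$, we see that the two
polynomial rings $\kxz$ and $P$ already have a non-finitely generated
intersection. The hypothesis $M\ne\kxr$ serves only to turn an
intersection with the ring $R[z]$ into an intersection with the field
$M(z)$.

\smallskip

\nd{\bf 4.3.}
Theorem~\ref{thm:main} is false if $\ch k=q>0$. For
$M=k(x_1^q,x_2,\ldots,x_n)$, the field $M(z)$ contains the $q$th power
of every element of $\kxzr$, and so does $\sigma(M(z))$ for every
$\sigma$. Thus $\sigma(M(z))\cap\kxz$ is a finite module over
$k[x_1^q,\ldots,x_n^q,z^q]$.

\end{document}
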